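\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ent}{Ent}

\title{On the exact symmetry of least energy nodal solutions for the $p$-Laplacian in radial domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Least energy nodal solutions of the superlinear subcritical Dirichlet problem $-\Delta_pu=f(u)$ in a ball or annulus of $\mathbb R^N$ are known to be nonradial. We prove, for all $p>1$ and $N\geqslant2$, that each of them is axially symmetric and has a strictly negative derivative in the polar angle at every point off the axis. We then show that an odd nonlinearity does not force these solutions to be odd. If $p\leqslant N$, there are counterexamples in every ball and every annulus. In thin annuli oddness fails even for pure powers: for each $p\in(1,2)$ if $N$ is large, and for each $N\geqslant4$ if $p$ is close to $1$.
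\end{abstract}

\section{Introduction and main results}

Let $p>1$ and $N\geqslant2$, and let $\Omega\subset\mathbb R^N$ be either an annulus $\{R_0<|x|<R_1\}$ with $R_0>0$, or a ball $\{|x|<R_1\}$, in which case we put $R_0=0$. We study the problem
\begin{equation}\label{D}\tag{$\mathcal D$}
-\Delta_pu=f(u)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}
Let $p^*$ be the critical Sobolev exponent ($p^*=\infty$ for $p\geqslant N$), let $\lambda_p(\Omega)$ be the first Dirichlet eigenvalue of $-\Delta_p$, and let $F(s)=\int_0^sf$. Our standing hypotheses are those of Bobkov and Kolonitskii \cite{BK}:
\begin{itemize}
\item[$(A_1)$] $f$ is locally H\"older continuous on $\mathbb R$ and of class $C^1$ on $\mathbb R\setminus\{0\}$.
\item[$(A_2)$] $|sf'(s)|+|f(s)|\leqslant C(|s|^{q-1}+1)$ for $s\neq0$, with some $q\in(p,p^*)$.
\item[$(A_3)$] $f'(s)>(p-1)f(s)/s>0$ for $s\ne0$, and $\limsup_{s\to0}f(s)/(|s|^{p-2}s)<\lambda_p(\Omega)$.
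\item[$(A_4)$] $0<\vartheta F(s)\leqslant sf(s)$ for large $|s|$, with some $\vartheta>p$.
\end{itemize}
The energy, the Nehari manifold and the nodal Nehari set are
\begin{gather*}
E[u]=\frac1p\int_\Omega|\nabla u|^p\,dx-\int_\Omega F(u)\,dx,\qquad
\mathcal N(\Omega)=\{u\in W_0^{1,p}(\Omega)\setminus\{0\}:E'[u]u=0\},\\
\mathcal M=\{u\in W^{1,p}_0(\Omega):u^+,\,-u^-\in\mathcal N(\Omega)\},\qquad u^\pm=\max\{\pm u,0\}.
\end{gather*}
The level $\nu=\inf_{\mathcal M}E$ is attained, and its minimizers are the \emph{least energy nodal solutions} of \eqref{D}.

By \cite[Theorem~1.6]{BK}, no minimizer of $\nu$ is radial. For $p=2$ this goes back to Aftalion and Pacella \cite{AP}. It leaves the following question.
\begin{center}
\emph{Which symmetries does a least energy nodal solution keep?}
\end{center}
For $p=2$, Bartsch, Weth and Willem \cite{BWW} showed that every minimizer is foliated Schwarz symmetric, that is, axially symmetric and nonincreasing in the polar angle. For $p\neq2$, symmetrization still produces one such minimizer. The usual passage to all minimizers, and to strict monotonicity, needs a strong comparison principle. The versions of this principle in \cite{DS2,Le} restrict $p$ and the sign of the source, whereas here $f(u)$ changes sign. The later papers \cite{BK2,Bob} treat a different property, the contact of the nodal set with the boundary. Our first result answers the question with no additional hypothesis.

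\begin{thm}\label{thm:1}
Let $(A_1)$--$(A_4)$ hold and let $u$ be any minimizer of $\nu$. Then there is a unit vector $e$ such that $u(x)=U(r,\theta)$, where $r=|x|$ and $\theta$ is the angle between $x$ and $e$, and
\begin{equation}\label{strict}
U_\theta(r,\theta)<0\qquad\text{for all } r\in(R_0,R_1),\ \theta\in(0,\pi).
\end{equation}
In particular, $u$ is nonconstant on every sphere $S_r=\{|x|=r\}$, $R_0<r<R_1$, and all critical points of $u$ in $\Omega$ lie on the axis $\mathbb Re$. A map $g\in O(N)$ satisfies $u\circ g=u$ if and only if $ge=e$.
\end{thm}

If $f$ is odd, problem \eqref{D} has the further symmetry $u\mapsto-u$. Call $u$ \emph{odd} if $u\circ g=-u$ for some $g\in O(N)$. For a minimizer, \eqref{strict} forces $ge=-e$. So oddness means that $U(r,\pi-\theta)=-U(r,\theta)$, and then the nodal domains are the two halves of $\Omega$. This is the strongest symmetry statement one could hope for.
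\begin{center}
\emph{Are least energy nodal solutions odd when $f$ is odd, or at least when $f(s)=|s|^{q-2}s$?}
\end{center}
For $p=2$ and $q$ close to $2$, Grumiau and Troestler \cite{GrT} proved that they are, in balls and annuli. See \cite{CLZ} for large $q$ in the disk. On the other hand, Pistoia, Rago and Vaira \cite{PRV} recently found that oddness fails for the critical Brezis--Nirenberg problem with a small parameter in balls of dimension $6\leqslant N\leqslant25$. We answer both parts of the question in the negative.

\begin{thm}\label{thm:2}
Let $1<p\leqslant N$ and let $\Omega$ be any ball or annulus. There is an odd $f$ satisfying $(A_1)$--$(A_4)$ for which no minimizer of $\nu$ is odd.
\end{thm}

\begin{thm}\label{thm:3}
Let $\Omega=\{1<|x|<1+h\}$. Assume one of the following:
\begin{itemize}
\item[\rm(i)] $p\in(1,2)$ is arbitrary, $N$ is sufficiently large (depending on $p$), and $h=1/N$;
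\item[\rm(ii)] $N\geqslant4$ is arbitrary, $h$ is sufficiently small (depending on $N$), and $p$ is sufficiently close to $1$ (depending on $N$ and $h$).
\end{itemize}
Then there is $q\in(p,p^*)$ such that, for $f(s)=|s|^{q-2}s$, no minimizer of $\nu$ is odd.
\end{thm}

We know of no earlier counterexample with a pure power in a radial domain. We do not decide whether oddness holds for all pure powers in balls, or in annuli with $p\geqslant2$ or $N\leqslant3$.

In the proof of Theorem~\ref{thm:1} we compare the derivative of $u$ along a rotation about the origin with the derivatives along rotations about nearby centers. Near a critical point this confines $\nabla u$ to a cone, and there a power of the angular derivative satisfies a uniformly elliptic inequality. This replaces the strong comparison principle. Theorems~\ref{thm:2} and~\ref{thm:3} rest on a consequence of Theorem~\ref{thm:1}: an odd minimizer can exist only if the ground state in half of $\Omega$ is unique. We show that this ground state has to jump as $f$ varies.

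Sections~\ref{sec:mono} and~\ref{sec:all} contain the proof of Theorem~\ref{thm:1}. Theorem~\ref{thm:2} is proved in Section~\ref{sec:odd}, and Theorem~\ref{thm:3} in Section~\ref{sec:power}. The known facts that we use are stated in Appendix~\ref{app} as (F1)--(F5).

\section{Strict monotonicity of symmetric minimizers}\label{sec:mono}

In this section $u=U(r,\theta)$ is a minimizer of $\nu$ which is axially symmetric about $e_1$ and satisfies $U_\theta\leqslant0$. Our aim is to prove \eqref{strict} for it. Put
\[
Z=\{x\in\Omega:\nabla u(x)=0\},\qquad X=|\nabla u|^{p-2}\nabla u,\qquad
A=|\nabla u|^{p-2}\Big(I+(p-2)\frac{\nabla u\otimes\nabla u}{|\nabla u|^2}\Big),
\]
where $A$ is defined off $Z$. Let $\rho$ be the distance to the axis and $\Omega'=\Omega\cap\{x_2>0\}$. With the skew-symmetric map $Tx=(x_2,-x_1,0,\dots,0)$, define
\[
\psi=Tx\cdot\nabla u=-\frac{x_2}{\rho}\,U_\theta .
\]
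Then $\psi\geqslant0$ in $\Omega'$, and both $\psi$ and $\partial_2u$ vanish on $Z\cup\{x_2=0\}$.

By (F2), the field $(Tx\cdot\nabla)X-TX$ belongs to $L^2_{\rm loc}(\Omega)$. It equals $A\nabla\psi$ off $Z$ and vanishes a.e.\ on $Z$, so we denote it by $A\nabla\psi$ everywhere. Its distributional divergence is $Tx\cdot\nabla(\dv X)$. Hence
\begin{equation}\label{super}
-\dv(A\nabla\psi)=Tx\cdot\nabla (f(u))\geqslant0\quad\text{in the sense of distributions in }\Omega'.
\end{equation}
The sign follows by approximating $f$ with smooth nondecreasing functions. Also, every linear combination $\zeta$ of $\psi,\partial_1u,\dots,\partial_Nu$ is a $C^1$ weak solution of
\begin{equation}\label{lin}
-\dv(A\nabla\zeta)=f'(u)\zeta\quad\text{in }\{u\neq0\}\setminus Z.
\end{equation}

Let $G=\{x\in\Omega':\psi(x)>0\}$. Let $\mathcal R$ be the open set of $r\in(R_0,R_1)$ such that $u$ is radial and has no critical points in a neighborhood of $S_r$.

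\begin{lemma}\label{lem:reg}
\begin{itemize}
\item[\rm(a)] $\Omega\cap\partial G\subset Z\cup\{x_2=0\}$.
\item[\rm(b)] Each $y\in(\Omega\cap\overline G)\setminus Z$ has a neighborhood $B$ such that $|\partial_2u|\leqslant C\psi$ in $B\cap\overline G$.
\item[\rm(c)] If $x\in\Omega'\setminus(Z\cup G)$, then $|x|\in\mathcal R$.
\end{itemize}
\end{lemma}
\begin{proof}
Off $Z$, the matrix $A$ is of class $C^1$ and positive definite. So (a) follows from \eqref{super} and the strong maximum principle.

If $y_2>0$, then $y\in G$ by (a), and (b) is clear. If $y_2=0$, a small half-ball centered at $y$ lies in $G$ by (a). Hopf's lemma gives $\partial_2\psi(y)>0$. Since $|\partial_2u|\leqslant C|x_2|$ near $y$, we get (b).

In (c), let $(r,\theta)$ be the coordinates of $x$, so that $U_r(r,\theta)\ne0$. Consider the set of $\theta'\in(0,\pi)$ with $U_\theta(r,\theta')=0$ and $U_r(r,\theta')=U_r(r,\theta)$. It is relatively closed and contains $\theta$. By (a), $U_\theta$ vanishes in a neighborhood of each such $(r,\theta')$, so the set is also open. Thus $u$ is constant on $S_r$ and $S_r\cap Z=\emptyset$. By (a) again, the same argument applies to all points near $x$.
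\end{proof}

We first exclude critical points on the nodal set. The next lemma can also be deduced from a recent theorem of Mercuri \cite{Mer}, who uses the same Beltrami equation for $X$. We give a direct proof, by an induction of Hartman--Wintner type.

\begin{lemma}\label{lem:zero}
There is no point of $\Omega$ off the axis at which $u=0$ and $\nabla u=0$.
\end{lemma}
\begin{proof}
Regard $u$ as a function of $z=x_1+i\rho$ in the meridian section $\{R_0<|z|<R_1,\ \rho>0\}$. This set is connected and $u\not\equiv0$. So it suffices to show that $u(z_0)=0$ and $\nabla u(z_0)=0$ imply $u\equiv0$ near $z_0$.

The function $Y=X_1-iX_\rho$ is continuous and belongs to $W^{1,2}_{\rm loc}$. The planar divergence of $X$ is $d=-f(u)-(N-2)X_\rho/\rho$. At a noncritical point, let $n,n^\perp$ be an orthonormal frame with $n=\nabla u/|\nabla u|$, and let $\beta=|\nabla u|^{p-2}D^2u(n,n^\perp)$. In this frame the off-diagonal entries of $DX$ are $(p-1)\beta$ and $\beta$. Hence $2|Y_{\bar z}|\leqslant|d|+|p-2||\beta|$ and $2|Y_z|\geqslant p|\beta|$. Since $DY=0$ a.e.\ on $\{Y=0\}$, we can write, a.e.\ near $z_0$,
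\[
Y_{\bar z}=\mu Y_z+k,\qquad|\mu|\leqslant\frac{|p-2|}p<1,\qquad|k|\leqslant C(|Y|+|u|^{p-1}).
\]
Extend $\mu$ by zero. There is a quasiconformal map $\Phi$ of the plane with $\Phi(0)=z_0$ whose inverse has Beltrami coefficient $\mu$, and $D\Phi\in L^s_{\rm loc}$ for some $s>2$; see \cite{AIM}. Near $0$, the function $W=Y\circ\Phi$ is continuous, belongs to $W^{1,2}$, and satisfies $W_{\bar w}=(k\circ\Phi)\overline{\Phi_w}$.

Put $S(t)=\max_{|w|\leqslant t}|W(w)|$. We have $|\nabla(u\circ\Phi)|\leqslant|W|^{1/(p-1)}|D\Phi|$, so Morrey's inequality gives $|u(\Phi(w))|^{p-1}\leqslant CS(|w|)$. Thus
\begin{equation}\label{dbar}
|W_{\bar w}(w)|\leqslant b(w)S(|w|),\qquad b\in L^s.
\end{equation}
Fix a disk $B=\{|w|<R\}$ so small that $\frac1\pi\int_Bb(\xi)|\xi-w|^{-1}d^2\xi\leqslant\frac1{16}$ for all $w$.

Suppose that $n\geqslant1$ and that $H=W/w^{n-1}$ tends to $0$ at the origin. This is true for $n=1$. For $0<\varepsilon<R$ put $M=\sup_B|H|/(|w|+\varepsilon)$. By \eqref{dbar}, $|H_{\bar w}|\leqslant Mb\,(|w|+\varepsilon)$. Therefore
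\[
P(w)=\frac1\pi\int_BH_{\bar\xi}(\xi)\Big(\frac1{w-\xi}+\frac1\xi\Big)d^2\xi
\]
satisfies
\[
|P(w)|\leqslant\frac M\pi\int_Bb(\xi)\Big(\frac{|w|+\varepsilon}{|w-\xi|}+\frac\varepsilon{|\xi|}\Big)d^2\xi\leqslant\frac M8(|w|+\varepsilon).
\]
The function $H-P$ is holomorphic in $B$ and vanishes at $0$. By the Schwarz lemma, $|H-P|\leqslant|w|(S(R)R^{-n}+M/4)$. Hence $M\leqslant2S(R)R^{-n}$, and letting $\varepsilon\to0$ we obtain
\begin{equation}\label{decay}
|W(w)|\leqslant2S(R)(|w|/R)^n\quad\text{in }B.
\end{equation}
Now $W/w^n$ is bounded, and its $\bar w$-derivative is in $L^s$ by \eqref{dbar}. So it has a limit $c$ at $0$. The inequality $U_\theta\leqslant0$ reads $\operatorname{Re}(i\Phi W)\leqslant0$. Dividing by $|w|^n$ and letting $w\to0$ along rays, we get $\operatorname{Re}(iz_0ce^{in\alpha})\leqslant0$ for all real $\alpha$. Thus $c=0$ and the induction continues.

Consequently \eqref{decay} holds for all $n$. So $W\equiv0$ in $B$, and $u\equiv0$ near $z_0$.
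\end{proof}

The next two lemmas deal with the other levels. They use simple forms of the weighted Hessian and Poincar\'e estimates of Damascelli and Sciunzi \cite{DS1}.

\begin{lemma}\label{lem:sard}
The set $u(Z)$ has measure zero.
\end{lemma}
\begin{proof}
Let $\varphi\in C_c^\infty(\{u\ne0\})$ and $\zeta_\delta=\operatorname{sign}(\partial_iu)(|\partial_iu|-\delta)^+$. The support of $\varphi^2\zeta_\delta$ avoids $Z$, so this function is admissible in \eqref{lin} with $\zeta=\partial_iu$. Young's inequality gives
\[
\int_{\{|\partial_iu|>\delta\}}\varphi^2|\nabla u|^{p-2}|\nabla\partial_iu|^2\leqslant C\int\big(|\nabla u|^p|\nabla\varphi|^2+f'(u)|\nabla u|^2\varphi^2\big).
\]
Letting $\delta\to0$, we find that $\varphi^2|\nabla u|^{p-2}|D^2u|^2$ is integrable on $\Omega\setminus Z$. On this set the equation gives $|f(u)|\leqslant C|\nabla u|^{p-2}|D^2u|$. Hence $\varphi^2|D^2u|$ is integrable there too. It follows that $\zeta_\delta\to\partial_iu$ in $W^{1,1}_{\rm loc}(\{u\ne0\})$, so $u\in W^{2,1}_{\rm loc}(\{u\neq0\})$.

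By (F4), applied in the meridian section, the critical values taken off the axis form a null set. On the axis we use Sard's theorem for $C^1$ functions of one variable.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $(r_0,\theta_0)$, $0<\theta_0<\pi$, be the coordinates of a point of $Z$. Then
\begin{equation}\label{cone}
|U_r|\leqslant-CU_\theta
\end{equation}
at all $(r,\theta)$ near $(r_0,\theta_0)$ with $r\notin\mathcal R$.
\end{lemma}
\begin{proof}
Let $x_0=(r_0\cos\theta_0,r_0\sin\theta_0,0,\dots,0)$. By Lemma~\ref{lem:zero}, $u(x_0)\ne0$. We assume $u(x_0)>0$, the other case being symmetric. By Lemma~\ref{lem:sard} there is a regular value $t\in(0,u(x_0))$. For $0<\eta<\min_{\{u=t\}}|\nabla u|$ put
\[
K=\{u>t,\ |\nabla u|<\eta\}.
\]
Then $x_0\in K\Subset\Omega$ and $|\nabla u|=\eta$ on $\partial K$. By Lemma~\ref{lem:reg}(b) and compactness, there is $\varepsilon>0$ with $\varepsilon|\partial_2u|\leqslant\psi$ on $\partial K\cap\overline G$. Let $\zeta=\pm\varepsilon\partial_2u-\psi$. By Lemma~\ref{lem:reg}(a), $\zeta\leqslant0$ on all of $\partial(K\cap G)$. So, for $\delta>0$, the function $w=(\zeta-\delta)^+\mathbf 1_{K\cap G}$ is Lipschitz and has compact support in $K\cap G$.

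Testing \eqref{lin} with $w$, and \eqref{D} with $w^2$, we get
\[
\int|\nabla u|^{p-2}|\nabla w|^2\leqslant C\int(w+\delta)w,\qquad
f(t)\int w^2\leqslant2\eta^{p/2}\Big(\int w^2\Big)^{1/2}\Big(\int|\nabla u|^{p-2}|\nabla w|^2\Big)^{1/2}.
\]
Hence $\int w^2\leqslant C_1\eta^p\int(w+\delta)w$, where $C_1$ does not depend on $\eta,\varepsilon,\delta$. Choose $\eta$ at the outset so that $C_1\eta^p<1$, and let $\delta\to0$. We obtain $\zeta\leqslant0$, that is, $\varepsilon|\partial_2u|\leqslant\psi$ in $K\cap G$.

This inequality is trivial on $Z$. By Lemma~\ref{lem:reg}(c), it therefore holds at every $x\in K\cap\Omega'$ with $|x|\notin\mathcal R$. On the half-plane $x_2=\rho$ we have $\psi=-U_\theta$ and $\partial_2u=U_r\sin\theta+r^{-1}U_\theta\cos\theta$. This gives \eqref{cone}.
\end{proof}

\begin{proposition}\label{prop:strict}
The function $U$ satisfies \eqref{strict}.
\end{proposition}
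\begin{proof}
\emph{Step 1: $\mathcal R=\emptyset$.} Let $\mathcal C\supset\mathcal R$ be the relatively closed set of $r\in(R_0,R_1)$ such that $u$ is constant on $S_r$. We show that $\mathcal C$ is open.

Let $r_0\in\mathcal C\setminus\mathcal R$. By Lemma~\ref{lem:reg}(c), $S_{r_0}\subset Z$. By Lemma~\ref{lem:zero}, the value $c$ of $u$ on $S_{r_0}$ is nonzero. No other nearby sphere lies in $Z$, since otherwise $f(u)$ would have zero integral over the shell between the two spheres. So $r_0$ is isolated in $\mathcal C\setminus\mathcal R$. This set contains all boundary points of $\mathcal R$ in $(R_0,R_1)$. Hence, for small $\delta$, each of the intervals $(r_0-\delta,r_0)$ and $(r_0,r_0+\delta)$ is either contained in $\mathcal R$ or disjoint from it.

Suppose that one of them is disjoint from $\mathcal R$. Then \eqref{cone} holds near $(r_0,\pi/2)$ on that side of $r_0$. For $(r,\theta)$ in this region, integration along straight segments gives
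\[
c=U(r_0,\theta+C|r-r_0|)\leqslant U(r,\theta)\leqslant U(r_0,\theta-C|r-r_0|)=c .
\]
So $u\equiv c$ on an open set, contrary to $f(c)\ne0$. Thus both intervals lie in $\mathcal R$, and $\mathcal C$ is open. Since $u$ is nonradial by (F1), we conclude that $\mathcal C=\emptyset$.

\emph{Step 2: $Z\cap\Omega'=\emptyset$.} Suppose that $x_0\in Z\cap\Omega'$. By Step~1 and Lemma~\ref{lem:cone}, $C^{-1}|\nabla u|\leqslant\psi\leqslant C|\nabla u|$ in a ball $B\Subset\Omega'$ centered at $x_0$. Put $\Psi=\psi^{p-1}$. Let $\widetilde A=\psi^{2-p}A/(p-1)$ in $B\setminus Z$ and $\widetilde A=I$ on $B\cap Z$. The matrix $\widetilde A$ is bounded and uniformly elliptic, and $\widetilde A\nabla\Psi=A\nabla\psi$ off $Z$.

The function $\Psi$ is continuous, vanishes on $Z$, and has a square integrable gradient in $B\setminus Z$. Hence $\Psi\in W^{1,2}(B)$, and $\nabla\Psi=0$ a.e.\ on $Z$. By \eqref{super}, $-\dv(\widetilde A\nabla\Psi)\geqslant0$ in $B$. Since $\Psi\geqslant0$ and $\Psi(x_0)=0$, the weak Harnack inequality \cite[Theorem~8.18]{GT} gives $\Psi\equiv0$ near $x_0$. Then $u$ is constant near $x_0$, and the equation forces this constant to be zero. This contradicts Lemma~\ref{lem:zero}.

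By Steps 1 and 2 and Lemma~\ref{lem:reg}(c), $G=\Omega'$. This is \eqref{strict}.
\end{proof}

\section{Symmetry of arbitrary minimizers}\label{sec:all}

Now let $u$ be any minimizer of $\nu$. As in \cite{BWW}, we use that its polarizations are again minimizers. We need only their $C^1$ regularity.

\begin{lemma}\label{lem:two}
Let $x\ne y$ be points of $\Omega$ with $|x|=|y|$ and $u(x)=u(y)$, and let $\sigma$ be the reflection exchanging them. Then $\nabla u(y)=\sigma\nabla u(x)$.
\end{lemma}
\begin{proof}
Let $v=\max\{u,u\circ\sigma\}$ on the side of the mirror containing $x$, and $v=\min\{u,u\circ\sigma\}$ on the other side. By (F3), $v$ is a minimizer of $\nu$, so $v\in C^1$. It touches both $u$ and $u\circ\sigma$ from above at $x$. Hence these two functions have the same gradient at $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
\emph{Step 1.} Let $u^*$ be the spherical symmetrization of $u$ about $e_1$. Choose $\alpha,\beta>0$ with $\alpha(u^*)^+-\beta(u^*)^-\in\mathcal M$. By (F3) and (F1),
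\[
\nu\leqslant E[\alpha(u^*)^+]+E[-\beta(u^*)^-]\leqslant E[\alpha u^+]+E[-\beta u^-]\leqslant\nu,
\]
and the last inequality is strict unless $\alpha=\beta=1$. So $u^*$ is a minimizer, and Proposition~\ref{prop:strict} applies to it. In particular, the open set
\[
\mathcal O=\{(r,t):R_0<r<R_1,\ \min_{S_r}u<t<\max_{S_r}u\}
\]
is a continuous image of $(R_0,R_1)\times(0,\pi)$, and hence is connected.

Fix $(r,t)\in\mathcal O$ and let $L=S_r\cap\{u=t\}$. By \eqref{strict}, the subsets $\{u^*\geqslant t+\delta\}$ and $\{u^*\leqslant t-\delta\}$ of $S_r$ are at geodesic distance at most $C\delta$ for small $\delta$. By the isoperimetric inequality on the sphere, the same holds for the corresponding sets of $u$. Applying the mean value theorem and letting $\delta\to0$, we find $x_0\in L$ at which the tangential gradient of $u$ is nonzero.

\emph{Step 2.} The set $L$ disconnects $S_r$, so it has at least two points. By Lemma~\ref{lem:two}, for distinct $x,y\in L$ we have $\nabla u(x)-\nabla u(y)=b_{xy}(x-y)$ with a scalar $b_{xy}$. Three distinct points of a sphere are never collinear. Summing this relation around a triangle therefore shows that $b_{xy}=b$ does not depend on $x,y$. Thus
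\[
\nabla u(y)=a+by\qquad\text{for }y\in L,
\]
with a fixed vector $a$ which is not a multiple of $x_0$. Lemma~\ref{lem:two} now says that $\sigma a=a$, that is, $a\perp x-y$ for all $x,y\in L$.

So $L$ lies in a hyperplane orthogonal to $a$. This hyperplane divides $S_r$ into two open caps. The function $u-t$ has a constant sign on each of them, and it takes both signs. Therefore $L$ is the whole hyperplane section, and $S_r\cap\{u>t\}$ is the cap centered in the direction $e(r,t)=a/|a|$.

\emph{Step 3.} Write the hyperplane as $\{y:e(r,t)\cdot y=d(r,t)\}$. Choose $N$ affinely independent points of $L$. The tangential gradient is nonzero at each of them. By the implicit function theorem they can be continued as $C^1$ functions of $(r,t)$, so $e$ and $d$ are $C^1$ in $\mathcal O$. Differentiating the identity $e(|y|,u(y))\cdot y=d(|y|,u(y))$ in $y$, we get on $L$
\[
e+(e_r\cdot y-d_r)\frac yr+(e_t\cdot y-d_t)(|a|e+by)=0 .
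\]
The vectors $e$ and $y$ are linearly independent. Hence $e_t\cdot y-d_t=-1/|a|$ and $e_r\cdot y-d_r=rb/|a|$ for all $y\in L$. It follows that $e_r$ and $e_t$ are orthogonal to all differences of points of $L$, and these span $e^\perp$. They are also orthogonal to the unit vector $e$. So $e_r=e_t=0$, and $e$ is constant in $\mathcal O$. Consequently $u$ is a rotation of $u^*$, and the theorem follows.
\end{proof}

\section{Odd minimizers and ground states in half of the domain}\label{sec:odd}

From now on $f$ is odd, $D=\Omega\cap\{x_1>0\}$, and $\sigma$ is the reflection in $\{x_1=0\}$. Functions on $D$ are extended by zero. A \emph{ground state} is a minimizer of
\begin{equation}\label{mu}
\mu=\inf\{E[v]:v\in\mathcal N(D),\ v\geqslant0\}=\inf_{0\leqslant v\in W_0^{1,p}(D)\setminus\{0\}}\ \max_{\alpha>0}E[\alpha v].
\end{equation}

\begin{lemma}\label{lem:unique}
If $\nu$ has an odd minimizer $u$, rotated so that $e=e_1$, then $u^+$ is the only ground state.
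\end{lemma}
\begin{proof}
By Theorem~\ref{thm:1}, $\{u>0\}=D$, and $\nu=2E[u^+]$. If $v\in\mathcal N(D)$ and $v\geqslant0$, then $\tilde u=u^+-v\circ\sigma\in\mathcal M$. Hence $E[v]\geqslant E[u^+]$, so $u^+$ is a ground state.

If $v$ is also a ground state, then $\tilde u$ is a minimizer of $\nu$ which equals $u$ in $D$. Let $O$ be the interior of $\{u=\tilde u\}$, and let $x\in\Omega\cap\overline O$ lie off the axis. Then $\nabla\tilde u(x)=\nabla u(x)\neq0$ by Theorem~\ref{thm:1}. In suitable Cartesian coordinates near $x$, solve $t=u(y)$ and $t=\tilde u(y)$ for the last coordinate: $y_N=k(y',t)$ and $y_N=\tilde k(y',t)$. Both functions are $C^2$ solutions of one elliptic equation of the form
\[
\sum_{i,j} a_{ij}(\nabla k)\,\partial_{ij}k=f(t)\,b(\nabla k),
\]
with smooth $a_{ij}$ and $b$. Hence $|\sum a_{ij}(\nabla k)\partial_{ij}(k-\tilde k)|\leqslant C|\nabla(k-\tilde k)|$ in a small ball, and $k-\tilde k$ vanishes on an open subset of that ball. By (F5), $x\in O$.

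Each component of $\Omega\setminus\mathbb Re_1$ meets $D$. So $\tilde u=u$, that is, $v=u^+$.
\end{proof}

We apply this lemma to the nonlinearities
\[
f_{q,\lambda}(s)=\big(1+\lambda H(|s|)\big)|s|^{q-2}s,\qquad q\in(p,p^*),\quad\lambda\geqslant0 .
\]
Here $H$ is a fixed smooth nondecreasing function with $H=0$ on $[0,s_0]$ and $H=1$ on $[s_0+1,\infty)$, for some $s_0>0$. These nonlinearities satisfy $(A_1)$--$(A_4)$ with $\vartheta=q$.

\begin{lemma}\label{lem:cont}
On the set of pairs $(q,\lambda)$ for which $\nu$ has an odd minimizer, the ground state depends continuously on $(q,\lambda)$ in $C^1(\overline D)$.
\end{lemma}
\begin{proof}
Consider a sequence of parameters converging within this set. By \eqref{mu}, $\mu$ is an infimum of continuous functions of $(q,\lambda)$, so it is upper semicontinuous. A ground state $v$ satisfies $(\frac1p-\frac1q)\|\nabla v\|_p^p\leqslant\mu$. The Nehari identity and the Sobolev inequality bound $\|\nabla v\|_p$ away from zero.

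The odd extensions of the ground states solve \eqref{D} with uniformly subcritical nonlinearities. By Moser iteration and \cite{Lie}, they are bounded in $C^{1,\beta}(\overline\Omega)$. Every $C^1$ limit point of the ground states is nonnegative, lies on the limiting Nehari manifold, and has energy at most the limiting level $\mu$. So it is a ground state, and Lemma~\ref{lem:unique} identifies it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Suppose that $\nu$ has an odd minimizer for every admissible odd $f$. Fix $q\in(p,p^*)$, let $v_0$ be the ground state for $|s|^{q-2}s$, and take $s_0=2\max v_0$. Let $E_\lambda$, $\mu_\lambda$, $v_\lambda$ correspond to $f_{q,\lambda}$. By \eqref{mu}, $\mu_\lambda\leqslant\mu_0$.

If $\max v_\lambda\leqslant s_0$, then $v_\lambda$ lies on the Nehari manifold of $E_0$ and $E_0[v_\lambda]=\mu_\lambda\leqslant\mu_0$. So $v_\lambda=v_0$ by Lemma~\ref{lem:unique}. Thus the continuous function $\lambda\mapsto\max v_\lambda$ takes no value in $(s_0/2,s_0]$. It follows that $v_\lambda=v_0$ and $\mu_\lambda=\mu_0$ for all $\lambda\geqslant0$.

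Since $p\leqslant N$, points have zero $p$-capacity. So there is $0\leqslant v\in W^{1,p}_0(D)$ with $\frac1p\|\nabla v\|_p^p<\mu_0$ and $v\geqslant s_0+2$ on some ball. For large $\lambda$ we have $E_\lambda[v]<0$. Then, by (F1), the maximum of $E_\lambda[\alpha v]$ is attained at some $\alpha<1$. Hence $\mu_\lambda\leqslant\frac1p\|\nabla v\|_p^p<\mu_0$, a contradiction.
\end{proof}

\section{Power nonlinearities in thin annuli}\label{sec:power}

Let $f(s)=|s|^{q-2}s$. Up to a constant factor, ground states are now the nonnegative minimizers of $\|\nabla v\|_p/\|v\|_q$ in $W_0^{1,p}(D)$. In both cases of Theorem~\ref{thm:3} we reduce this problem, asymptotically, to minimizing a function of one variable. Its minimum point jumps as $q$ varies, and this contradicts Lemma~\ref{lem:cont}.

\subsection{Large dimensions}

Fix $p\in(1,2)$. For $y\geqslant0$ and $\theta\in(0,\pi/2]$ put
\[
\Lambda(y)=\min\Big\{\int_0^1(\varphi'^2+y\varphi^2)^{p/2}e^t\,dt:\ \varphi\in W^{1,p}_0(0,1),\ \int_0^1|\varphi|^pe^t\,dt=1\Big\},
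\]
\[
g_\kappa(\theta)=\Lambda(p^{-2}\cot^2\theta)\,\sin^\kappa\theta .
\]
The function $\Lambda$ is continuous and strictly increasing, and $\sqrt y\leqslant\Lambda(y)^{1/p}\leqslant\Lambda(0)^{1/p}+\sqrt y$. For $\kappa<p$ we therefore have $g_\kappa(\theta)\to\infty$ as $\theta\to0$, and we set $g_\kappa(0)=\infty$.

\begin{lemma}\label{lem:jump}
There are $0<\kappa_0<\kappa_1<p$ and $\theta_*\in(0,\pi/2)$ with the following properties. All minimum points of $g_{\kappa_0}$ are larger than $\theta_*$. All minimum points of $g_{\kappa_1}$ are smaller than $\theta_*$. For no $\kappa\in(0,p)$ is $\theta_*$ a minimum point of $g_\kappa$.
\end{lemma}
\begin{proof}
We have $\int|\varphi|^pe^t=-p\int|\varphi|^{p-2}\varphi\varphi'e^t$. H\"older's inequality gives $\Lambda(0)>p^{-p}$, because equality would require $\varphi'=-\varphi/p$. On the other hand, $g_p(\theta)\to p^{-p}$ as $\theta\to0$. So for some $\kappa_1<p$ close to $p$ we have $\min g_{\kappa_1}<\Lambda(0)=g_{\kappa_1}(\pi/2)$. The minimum points of $g_{\kappa_1}$ then form a compact subset of $(0,\pi/2)$.

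Next, let $\theta<\pi/2$ be a minimum point of $g_\kappa$ for some $\kappa\in(0,p)$. Put $y=p^{-2}\cot^2\theta$, let $\varphi_y\geqslant0$ attain $\Lambda(y)$, and let $R(\eta)=\int(\varphi_y'^2+\eta\varphi_y^2)^{p/2}e^t$. For all $\eta>0$,
\[
R(\eta)\geqslant\Lambda(\eta)\geqslant\Lambda(y)\Big(\frac{1+p^2\eta}{1+p^2y}\Big)^{\kappa/2},
\]
with equality at $\eta=y$. Comparing second derivatives at $y$, we get $R''(y)\geqslant-4\Lambda(y)$, that is,
\begin{equation}\label{second}
\frac{p(2-p)}4\int_0^1(\varphi_y'^2+y\varphi_y^2)^{\frac p2-2}\varphi_y^4\,e^t\,dt\leqslant4\Lambda(y).
\end{equation}
Suppose that this happens along a sequence $y\to0$. The $\varphi_y$ form a minimizing sequence for $\Lambda(0)$. By uniform convexity, a subsequence converges in $W^{1,p}$ to a minimizer $\varphi_0$. Fatou's lemma and \eqref{second} give $\int|\varphi_0'|^{p-4}\varphi_0^4<\infty$. However, $-(e^t|\varphi_0'|^{p-2}\varphi_0')'=\Lambda(0)e^t\varphi_0^{p-1}$. So near a maximum point $t_0$ of $\varphi_0$ we have $|\varphi_0'|\leqslant C|t-t_0|^{1/(p-1)}$, and the integral diverges.

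Hence every $\theta_*<\pi/2$ close enough to $\pi/2$ has the last two properties. Fix one. As $\kappa\to0$, $\min_{(0,\theta_*]}g_\kappa\to\Lambda(p^{-2}\cot^2\theta_*)>\Lambda(0)$. So any small $\kappa_0$ has the first property.
\end{proof}

Let $h=1/N$ and $q=p(1+\kappa/N)$ with $\kappa\in[\kappa_0,\kappa_1]$. Then $p<q<p^*$. We use the variables $(t,\theta)\in Q=(0,1)\times(0,\pi/2)$, where $r=1+t/N$, and the measure $d\omega=r^{N-1}\sin^{N-2}\theta\,dt\,d\theta$. For axially symmetric Lipschitz functions $v\geqslant0$, $v\not\equiv0$, vanishing on $\partial D$, put
\[
\mathcal E(v)=\int_Q\Big(v_t^2+\frac{v_\theta^2}{N^2r^2}\Big)^{p/2}d\omega,\qquad
J(v)=\mathcal E(v)\Big(\int_Qv^q\,d\omega\Big)^{-p/q},\qquad\ell_N=\inf J .
\]
The quotient $J$ is a constant multiple of $\|\nabla v\|_p^p/\|v\|_q^p$. In the next two lemmas, $N\to\infty$ along a sequence, and $q$ corresponds to parameters $\kappa_N\to\kappa$ in $[\kappa_0,\kappa_1]$.

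\begin{lemma}\label{lem:bounds}
\begin{itemize}
\item[\rm(a)] $\limsup\ell_N\leqslant\min g_\kappa$.
\item[\rm(b)] If the $v_N$ are supported in $\{\alpha\leqslant\theta\leqslant\beta\}$, where $0<\alpha<\beta\leqslant\pi/2$, then $\liminf J(v_N)\geqslant\Lambda(p^{-2}\cot^2\beta)\sin^\kappa\alpha$.
\item[\rm(c)] If the $v_N$ are supported in $\{\theta\leqslant\beta\}$, where $\beta\leqslant\pi/4$, then $\liminf J(v_N)\geqslant c\beta^{\kappa-p}$, with $c>0$ independent of $\beta$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $w=v\sin^{(N-2)/p}\theta$ and $k(\theta)=(1-\frac2N)p^{-1}\cot\theta$. Then
\begin{align*}
\mathcal E(v)&=\int_Q\big(w_t^2+r^{-2}(kw-w_\theta/N)^2\big)^{p/2}r^{N-1}\,dt\,d\theta,\\
\int_Qv^q\,d\omega&=\int_Qw^q(\sin\theta)^{-\kappa_N(1-2/N)}r^{N-1}\,dt\,d\theta,
\end{align*}
and $r\to1$, $r^{N-1}\to e^t$ uniformly. To get (a), take $w=\varphi(t)\chi(\theta)$ with smooth compactly supported factors. Let $N\to\infty$, shrink the support of $\chi$ to a point, and minimize over $\varphi$ and the point.

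In (b) and (c) we normalize $\mathcal E(v_N)=1$ and use the following observation. Suppose that $\|w\|_{W^{1,p}(Q)}\leqslant CN$ and $p\leqslant s\leqslant p+C/N$. By interpolation and the Sobolev embedding in the plane, $\|w\|_s\leqslant\|w\|_p^{1-\gamma}\|w\|_{2p}^\gamma\leqslant\|w\|_p^{1-\gamma}(CN)^\gamma$ with $\gamma=O(1/N)$. Here the norms are taken with the weight $e^t$. Hence
\begin{equation}\label{interp}
\limsup\int_Qw^se^t\leqslant\limsup\int_Qw^pe^t.
\end{equation}

(b) Define $\varphi\in W_0^{1,p}(0,1)$ by $\varphi^p=\int w^p\,d\theta$. Then
\[
\int w^{p-1}w_t\,d\theta=\varphi^{p-1}\varphi',\qquad\int w^{p-1}(kw-w_\theta/N)\,d\theta\geqslant k(\beta)\varphi^p .
\]
H\"older's inequality for vector-valued functions gives
\[
(\varphi'^2+r^{-2}k(\beta)^2\varphi^2)^{p/2}\leqslant\int\big(w_t^2+r^{-2}(kw-w_\theta/N)^2\big)^{p/2}d\theta .
\]
Therefore $\Lambda(p^{-2}\cot^2\beta)\int_Qw^pe^t\leqslant1+o(1)$. Since $k$ is bounded on the support, we also get $\|w\|_{W^{1,p}}\leqslant CN$. Now (b) follows from \eqref{interp} with $s=q$.

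(c) Integration by parts gives, for large $N$,
\[
\int\Big(\frac w\theta\Big)^{p-1}\Big(kw-\frac{w_\theta}N\Big)d\theta=\int\Big(\frac w\theta\Big)^p\Big(\theta k-\frac{p-1}{pN}\Big)d\theta\geqslant c\int\Big(\frac w\theta\Big)^pd\theta .
\]
By H\"older's inequality, $\int_Q(w/\theta)^p\leqslant C$. Hence $\int_Qw^p\leqslant C\beta^p$ and $\|w\|_{W^{1,p}}\leqslant CN$. With $s=p(q-\kappa_N)/(p-\kappa_N)$ we have
\[
\int_Qv^q\,d\omega\leqslant C\Big(\int_Q(w/\theta)^p\Big)^{\kappa_N/p}\Big(\int_Qw^s\Big)^{1-\kappa_N/p}.
\]
By \eqref{interp}, the upper limit of the right-hand side is at most $C\beta^{p-\kappa}$.
\end{proof}

\begin{lemma}\label{lem:dirac}
Let $v_N$ be positive minimizers of $J$ with $\int_Qv_N^q\,d\omega=1$, and let $\tau_N$ be the distribution of $\theta$ under the measure $v_N^q\,d\omega$. Then every weak limit point $\tau$ of $(\tau_N)$ on $[0,\pi/2]$ is a Dirac mass at a minimum point of $g_\kappa$.
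\end{lemma}
\begin{proof}
Pass to a subsequence with $\tau_N\to\tau$. We use a localization of IMS type. Let $\chi_i(\theta)\geqslant0$ be finitely many nonzero Lipschitz functions with $\sum\chi_i^p=1$. For $p<2$ and all vectors $a,b$,
\[
|a+b|^p\leqslant|a|^p+p|a|^{p-2}a\cdot b+C|b|^p .
\]
Apply this to the integrand of $\mathcal E(\chi_iv_N)$, with $b=(0,v_N\chi_i'/(Nr))$, and sum over $i$. The linear terms cancel because $\sum(\chi_i^p)'=0$. Since $\int_Qv_N^p\,d\omega\leqslant C$, we obtain
\begin{equation}\label{ims}
\sum_iJ(\chi_iv_N)\Big(\int\chi_i^q\,d\tau_N\Big)^{p/q}\leqslant\ell_N+O(N^{-p}).
\end{equation}
First take the $\chi_i$ supported in short intervals. Let $N\to\infty$, using Lemma~\ref{lem:bounds}(b) and (c), and then let the length of the intervals tend to zero. Fatou's lemma gives $\int g_\kappa\,d\tau\leqslant\liminf\ell_N$. By Lemma~\ref{lem:bounds}(a), it follows that $\ell_N\to\min g_\kappa>0$ and that $\tau$ is carried by the minimum points of $g_\kappa$.

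Next take two functions, with $\chi_1^p=\xi_1=(1+\theta)/4$ and $\chi_2^p=\xi_2=1-\xi_1$. Put $\varepsilon=\kappa_N/N$. Taylor's formula gives
\[
\Big(\int\xi_i^{1+\varepsilon}d\tau_N\Big)^{\frac1{1+\varepsilon}}=\int\xi_i\,d\tau_N+\varepsilon\Ent_{\tau_N}(\xi_i)+O(\varepsilon^2),
\]
where $\Ent_\tau(\xi)=\int\xi\log\xi\,d\tau-(\int\xi\,d\tau)\log\int\xi\,d\tau\geqslant0$. Since $J\geqslant\ell_N$, inequality \eqref{ims} yields $\Ent_{\tau_N}(\xi_1)=O(N^{1-p})$. So $\Ent_\tau(\xi_1)=0$, which means that $\xi_1$ is constant $\tau$-a.e. Thus $\tau$ is a Dirac mass.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}(i)]
Suppose that, for infinitely many $N$, an odd minimizer exists for every $q\in(p,p^*)$. By Lemma~\ref{lem:unique} and Theorem~\ref{thm:1}, the ground states are then unique, positive, Lipschitz and axially symmetric. After normalization they minimize $J$. By Lemma~\ref{lem:cont}, the mean angle $\int\theta\,d\tau_N$ is a continuous function of $\kappa\in[\kappa_0,\kappa_1]$.

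By Lemmas~\ref{lem:jump} and~\ref{lem:dirac}, for large $N$ the mean angle is larger than $\theta_*$ at $\kappa_0$ and smaller than $\theta_*$ at $\kappa_1$. So it equals $\theta_*$ at some $\kappa_N$. Along a subsequence $\kappa_N\to\kappa$, and Lemma~\ref{lem:dirac} shows that $\theta_*$ is a minimum point of $g_\kappa$. This contradicts Lemma~\ref{lem:jump}.
\end{proof}

\subsection{Exponents $p$ close to $1$}

Fix $N\geqslant4$. Let $m(\theta)$ be the fraction of the unit sphere occupied by a cap of angle $\theta$, and define the isoperimetric profile $I$ by $I(m(\theta))=m'(\theta)$. Then $I(0)=0$, $I'=(N-2)\cot\theta$ and $I''=-(N-2)/(I\sin^2\theta)$. For $m\in(0,\frac12]$ put
\[
G_\kappa(m)=\frac\pi8\,\frac{I(m)}m+\kappa\log m .
\]
We have $G_\kappa(m)\to\infty$ as $m\to0$, and
\[
G_\kappa'(m)=\frac{\kappa-K(m)}m,\qquad K(m)=\frac\pi8\Big(\frac{I(m)}m-I'(m)\Big).
\]
The function $K$ is positive by strict concavity of $I$, and $K(m)\to\infty$ as $m\to0$.

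The Wallis integrals $c_j=\int_0^\pi\sin^j\theta\,d\theta$ decrease and satisfy $c_jc_{j+1}=2\pi/(j+1)$. Since $N\geqslant4$, it follows that $4I(\frac12)^2=4c_{N-2}^{-2}<2(N-1)/\pi<N-2$. Hence
\[
K'(\tfrac12)=\frac\pi8\Big(\frac{N-2}{I(\frac12)}-4I(\tfrac12)\Big)>0 .
\]
Fix $m_*<\frac12$ with $K'(m_*)>0$. If $m_*$ is a critical point of $G_\kappa$, it is a strict local maximum. So $m_*$ is never a minimum point. Fix also $0<\kappa_0<\min K$ and $\kappa_1>\max_{[m_*,1/2]}K$. Then $G_{\kappa_0}$ is minimal only at $\frac12$, and all minimum points of $G_{\kappa_1}$ are smaller than $m_*$.

Below, the volume $|V|$ and the perimeter $P(V)$ of a set $V\subset\mathbb R^N$ are divided by the area of the unit sphere. We call $V\subset D$ a \emph{cap set} if its sections by the spheres $S_r$ are caps centered in the direction $e_1$. For $v\geqslant0$, $v\not\equiv0$, put
\[
\mathcal T(v)=2\int_Dm(\theta)\,v\,dx\Big/\int_Dv\,dx .
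\]

\begin{lemma}\label{lem:thin}
Let $h\to0$, $\kappa_h\to\kappa>0$ and $q=1+\kappa_hh$. Let $V_h$ be cap sets which minimize $P(V)/|V|^{1/q}$ among all subsets of $D$ of positive volume. Then every limit point of $\mathcal T(\mathbf 1_{V_h})$ is a minimum point of $G_\kappa$.
\end{lemma}
\begin{proof}
Let $C_h=P(\Omega)/|\Omega|=(2+O(h))/h$. The set $V_h$ minimizes
\[
\mathcal Q(V)=\log\frac{P(V)}{C_h|V|}+\Big(1-\frac1q\Big)\log\frac{|V|}h .
\]
Write $r=1+ht$. For $\theta_0\in(0,\pi/2]$ and $m_0=m(\theta_0)$, consider the cap set with a rounded rim
\[
V=\big\{x\in\Omega:\ \theta<\theta_0-\tfrac h2\big(1-\sqrt{1-(2t-1)^2}\big)\big\}.
\]
Its volume and perimeter are
\[
|V|=m_0|\Omega|-\big(\tfrac12-\tfrac\pi8\big)h^2I(m_0)+o(h^2),\qquad P(V)=m_0P(\Omega)+\big(\tfrac\pi2-1\big)hI(m_0)+o(h).
\]
So $P(V)-C_h|V|=\frac\pi4hI(m_0)+o(h)$. Choosing $m_0$ optimally, we get
\begin{equation}\label{upper}
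\mathcal Q(V_h)\leqslant h\big(\min G_\kappa+o(1)\big).
\end{equation}

Together with the isoperimetric inequality $P(V)/|V|\geqslant c|V|^{-1/N}$, this gives $\log|V_h|=O(|\log h|)$. So the second term of $\mathcal Q(V_h)$ tends to zero, and
\begin{equation}\label{ratio}
P(V_h)\leqslant(1+o(1))\,C_h|V_h|.
\end{equation}
Let $m_h(t)$ be the fraction of $S_{1+ht}$ occupied by $V_h$, and let $M_h=\operatorname{ess\,sup}m_h\leqslant\frac12$. The perimeter $P(V_h)$ is at least the total variation of $m_h$ extended by zero, so $P(V_h)\geqslant2M_h$. Since $|V_h|=h(1+O(h))\int_0^1m_h\,dt$, it follows from \eqref{ratio} that $m_h/M_h\to1$ in $L^1(0,1)$. In particular, $\mathcal T(\mathbf 1_{V_h})=(1+o(1))M_h$.

Define $z(r)$ by $(r^{N-1}z)'=C_hr^{N-1}$ and $z(1)=-1$. Then $z(1+h)=1$, the function $z$ is increasing for small $h$, and $z(1+ht)\to2t-1$ uniformly. Let $\mathbf e_r,\mathbf e_\theta$ be the unit coordinate vectors. Integrating the divergence of the unit field $z\,\mathbf e_r+\sqrt{1-z^2}\,\mathbf e_\theta\in W^{1,1}(\Omega)$ over $V_h$, we obtain
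\[
P(V_h)\geqslant C_h|V_h|+h\int_0^1r^{N-2}\sqrt{1-z^2}\,I(m_h)\,dt .
\]
By concavity, $I(m_h)\geqslant m_hI(M_h)/M_h$. Since $\int_0^1\sqrt{1-(2t-1)^2}\,dt=\pi/4$, we get
\[
\frac{P(V_h)}{C_h|V_h|}\geqslant1+\Big(\frac\pi8-o(1)\Big)h\,\frac{I(M_h)}{M_h}.
\]
The left-hand side tends to $1$ by \eqref{ratio}. Taking logarithms,
\[
\frac{\mathcal Q(V_h)}h\geqslant\Big(\frac\pi8-o(1)\Big)\frac{I(M_h)}{M_h}+(\kappa+o(1))\log M_h-o(1).
\]
Comparison with \eqref{upper} shows that $M_h$ stays away from $0$ and that its limit points minimize $G_\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}(ii)]
Suppose that the assertion is false. Then there are $h_j\to0$ and, for each $j$, a sequence $p\to1$ along which an odd minimizer exists for every $q\in(p,p^*)$. We take $q=p+\kappa h_j$ with $\kappa\in[\kappa_0,\kappa_1]$, which is subcritical for large $j$. By Lemmas~\ref{lem:unique} and~\ref{lem:cont}, the ground state is axially symmetric, decreasing in $\theta$, and continuous in $\kappa$. Normalize it in $L^q$ and denote it by $v_{j,p,\kappa}$.

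Fix a large $j$. Let $p\to1$ and $\kappa\to\bar\kappa$, and put $\bar q=1+\bar\kappa h_j<N/(N-1)$. Let $c$ be the infimum of $\|\nabla\varphi\|_1/\|\varphi\|_{\bar q}$ over $C_c^\infty(D)\setminus\{0\}$. Since $D$ is Lipschitz, $c$ is also the infimum over $BV$ functions vanishing outside $D$, with the total variation taken in $\mathbb R^N$. Minimality gives $\limsup\|\nabla v_{j,p,\kappa}\|_p\leqslant c$. So a subsequence converges, in $L^s$ for all $s<N/(N-1)$, to a function $v\geqslant0$ with $\|v\|_{\bar q}=1$ and total variation at most $c$. By the coarea formula and Minkowski's inequality,
\[
c\geqslant\int_0^\infty|D\mathbf 1_{\{v>t\}}|(\mathbb R^N)\,dt\geqslant c\int_0^\infty\|\mathbf 1_{\{v>t\}}\|_{\bar q}\,dt\geqslant c .
\]
As $\bar q>1$, equality forces $v$ to be a multiple of some $\mathbf 1_V$. The set $V$ is a cap set and minimizes $P(V)/|V|^{1/\bar q}$.

We can therefore fix $p_j$ so close to $1$ that the following holds for the continuous function $T_j(\kappa)=\mathcal T(v_{j,p_j,\kappa})$. Every point $(\kappa,T_j(\kappa))$ of its graph lies within $1/j$ of a pair $(\bar\kappa,\mathcal T(\mathbf 1_V))$ as above. By Lemma~\ref{lem:thin}, whenever $\kappa^{(j)}\to\kappa$, all limit points of $T_j(\kappa^{(j)})$ minimize $G_\kappa$.

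In particular, $T_j(\kappa_0)>m_*>T_j(\kappa_1)$ for large $j$. So $T_j(\kappa^{(j)})=m_*$ for some $\kappa^{(j)}\in[\kappa_0,\kappa_1]$. Passing to a subsequence, we find that $m_*$ minimizes some $G_\kappa$. This contradicts the choice of $m_*$.
\end{proof}

\appendix
\section{Appendix}\label{app}

By $(A_1)$ and $(A_3)$, the function $f$ is strictly increasing, $f(0)=0$, and $|f(s)|\leqslant C|s|^{p-1}$ on bounded sets. We also use the following known results.

\begin{itemize}
\item[(F1)] For $v\ne0$, the function $\alpha\mapsto E[\alpha v]$ on $(0,\infty)$ increases strictly up to the unique $\alpha$ with $\alpha v\in\mathcal N(\Omega)$, and decreases strictly afterwards. Minimizers of $\nu$ exist, solve \eqref{D}, belong to $C^{1,\beta}(\overline\Omega)$, and are nonradial. See \cite[Theorem~1.6 and Appendix~A]{BK}.

\item[(F2)] A solution $u$ of \eqref{D} satisfies $|\nabla u|^{p-2}\nabla u\in W^{1,2}_{\rm loc}(\Omega)$; see \cite[Theorem~2.1]{CM}. By Schauder theory, $u$ is locally of class $C^{2,\alpha}$ on $\{\nabla u\ne0\}$.

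\item[(F3)] Polarization with respect to a hyperplane through the origin maps $W_0^{1,p}(\Omega)$ into itself. It preserves the distribution function of $u$ and the norms $\|\nabla u^\pm\|_p$. The spherical symmetrization $u^*$ is obtained by rearranging $u$ on each $S_r$ into a nonincreasing function of $\theta$. It preserves $W_0^{1,p}(\Omega)$, continuity and the distribution function, and $\|\nabla(u^*)^\pm\|_p\leqslant\|\nabla u^\pm\|_p$. See \cite{Bae,BWW}.

\item[(F4)] If $v\in C^1\cap W^{2,1}_{\rm loc}$ in an open subset of $\mathbb R^2$, then $v(\{\nabla v=0\})$ has measure zero. This is the Morse--Sard theorem of Bourgain, Korobkov and Kristensen \cite{BKK}.

\item[(F5)] Let $(a_{ij})$ be real, Lipschitz and uniformly elliptic in a ball. If $w\in C^2$ satisfies $|\sum a_{ij}\partial_{ij}w|\leqslant C(|w|+|\nabla w|)$ there and vanishes on a nonempty open subset, then $w\equiv0$. See \cite[Section~17.2]{Hor}.
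\end{itemize}

\end{document}
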